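\documentclass[aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A sharp threshold for the mean value constraints of the grand canonical ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many moments of the conserved charges can be imposed in a maximum entropy calculation before the result ceases to be grand canonical. For a classical or quantum system of size $N$ whose moment generating functions have no zeros near the origin, all moments up to any order $M=o(N)$ lower the entropy by a bounded amount, whose limit we compute. Interactions and correlations are allowed, and the range $o(N)$ is optimal. For independent particles we find the exact threshold exponent, which depends on the arithmetic of the spectrum. For almost every $d$-level spectrum, $d\ge3$, fewer than $N^{d/2-\eta}$ energy moments give a locally canonical state, while more than $N^{d/2+\eta}$ give back the product state that supplied the data. A conserved particle number lowers the exponent by one half.
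\end{abstract}

\maketitle

\section{Introduction}

\subsection{Which constraints matter?}

Given the mean energy and mean particle number, the method of maximum entropy (MaxEnt) returns the grand canonical ensemble \cite{jaynes}. Every power of these charges is conserved too, so one must explain why their higher moments may be ignored. Granziol and Roberts \cite{gr} proposed an explanation for independent particles. The $m$th cumulant of the energy per particle is $O(N^{1-m})$, and they concluded that only the mean value constraint survives as $N\to\infty$.

That argument is formal, and it treats one order at a time. It cannot hold in general for all orders together, since the moments then fix the whole energy distribution, which may encode a state far from equilibrium. The question is how many moments are harmless.

\subsection{What is already known?}

Conditional limit theorems derive the canonical law by conditioning on the value or the range of a sum \cite{vcc,csiszar84,df}. Conditioning on an exact value requires arithmetic or smoothness assumptions, typically a lattice law or a density. For quantum lattices, a state with the thermal energy and nearly maximal entropy is locally thermal under suitable conditions \cite{mamw,bc}. To use these results here one must first bound the entropy lost to the constraints. Adding a fixed nonlinear function of the energy to the exponent gives the Gaussian and generalised canonical ensembles \cite{cett}.

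The closest work is that of Anza \cite{anza}, who introduced the hierarchy of MaxEnt states with $M$ prescribed energy moments; see also \cite{cepr}. It runs from the Gibbs state at $M=1$ to the diagonal ensemble \cite{ge}. We know of no earlier theorem that locates the crossover, or that bounds the entropy loss uniformly as $M$ grows with $N$.

\subsection{Contributions}

Theorem \ref{t1} shows that $o(N)$ moments cost a bounded amount of entropy and identifies the full $N$-body MaxEnt state in trace norm. It needs neither independence nor any arithmetic assumption. Theorem \ref{t2} shows that $o(N)$ cannot be replaced by $cN$ for any $c>0$. Theorem \ref{t3} gives the exact threshold exponent for independent particles with almost any spectrum, and with any algebraic spectrum that is not of lattice type.

The main difficulty is to match a growing number of moments exactly with a positive state of high entropy. We derive a sampling inequality for this purpose from Freud's inequality \cite{freud}. The step from a sampling inequality to positive weights by the Hahn--Banach theorem is borrowed from quadrature theory \cite{mnw}. Diophantine conditions are familiar in refinements of the central limit theorem \cite{breuillard,dolgopyat}, and the resonances behind our threshold are those that limit Edgeworth expansions in \cite{dolgopyat}.

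\section{Moments and Entropy}

\subsection{The inference problem}

Let $Q=(Q_1,\dots,Q_r)$ be commuting Hermitian operators on a finite-dimensional Hilbert space, with $Q_1=H$ and $r$ fixed. Classical systems are the diagonal case. A state $\rho$ supplies the data. Write $\Pi_M$ for the real polynomials of total degree at most $M$, where $M\ge1$. The MaxEnt state $\sigma_M$ maximises the von Neumann entropy $S$ subject to
\begin{equation}
\tr\sigma f(Q)=\tr\rho f(Q)\qquad\text{for all }f\in\Pi_M .
\end{equation}
Let $\gamma\propto e^{-\beta\cdot Q}$ be the grand canonical state with the same mean $\langle Q\rangle$ as $\rho$. We study the entropy deficit
\begin{equation}
\Delta_M=S(\gamma)-S(\sigma_M)=D(\sigma_M\|\gamma),
\end{equation}
where $D$ is the relative entropy.

Let $\nu$, $\mu$ and $\nu_M$ be the laws of $Q-\langle Q\rangle$ in $\rho$, $\gamma$ and $\sigma_M$. Making a state maximally mixed on each joint eigenspace, with the same weights, preserves the constraints and cannot lower the entropy. The unique maximiser $\sigma_M$ is therefore a function of $Q$, and
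\begin{equation}\label{primal}
\Delta_M=D(\nu_M\|\mu)=\min\{D(\pi\|\mu):\ \pi(f)=\nu(f)\text{ for all }f\in\Pi_M\}.
\end{equation}
Here $\pi$ ranges over probability laws on the centred joint spectrum, and $\pi(f)=\int f\,d\pi$. For functions of $Q$, trace distance equals the $\ell^1$ distance between the laws.

A bounded deficit makes $\sigma_M$ thermal in two senses. First, data processing gives, for every projection $P$,
\begin{equation}
\tr(\sigma_MP)\,\log\frac1{\tr(\gamma P)}\le\Delta_M+\log2 .
\end{equation}
So every observable that concentrates in $\gamma$ concentrates at the same value in $\sigma_M$. Second, suppose the charges are sums over $N$ identical particles, so that $\gamma=\gamma_1^{\otimes N}$. Then $\sigma_M$ is permutation invariant, and subadditivity of entropy bounds its $j$-particle marginal as in \cite{csiszar84}:
\begin{equation}\label{marg}
D(\sigma_M^{(j)}\|\gamma_1^{\otimes j})\le\Delta_M/\lfloor N/j\rfloor .
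\end{equation}

\subsection{Assumptions}

We consider a sequence of systems indexed by $N$. Positive constants $c,C$ do not depend on $N$ or $M$ and may change between lines.

\textbf{(A1)} The logarithm of the dimension and the norms $\|Q_i\|$ are at most $CN$, and $|\beta|\le C$.

\textbf{(A2)} The functions $\tr(\rho e^{z\cdot Q})$ and $\tr(\gamma e^{z\cdot Q})$ have no zeros in a fixed ball $|z|\le z_0$ of $\mathbb C^r$. The covariance matrices $V_\nu,V_\mu$ satisfy $V_\nu/N\to\Sigma_\nu$ and $V_\mu/N\to\Sigma_\mu$, with positive definite limits.

By (A1), every point of the joint spectrum has $\mu$-mass at least $e^{-CN}$. For $\pi\in\{\nu,\mu\}$ put
\[
\psi(z)=N^{-1}\log\int e^{z\cdot s}\,d\pi(s).
\]
This function is analytic in the ball, with $\psi(0)=0$, $\nabla\psi(0)=0$ and $\operatorname{Re}\psi\le C$. By the Borel--Carath\'eodory and Cauchy inequalities, each of its derivatives is bounded on $|z|\le z_0/2$, uniformly in $N$. Thus (A2) is a form of the cumulant scaling of \cite{gr} that is uniform in the order.

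The zero-free condition is immediate for independent identical particles. For the energy of a local Hamiltonian of bounded degree, it is known when $\rho$ is any product state \cite{wa} and $\gamma$ has high enough temperature \cite{hms}.

Let $g_\pi$ be the centred Gaussian density with covariance $V_\pi$. Set $B=N^{3/5}$ and
\begin{align}
\Delta_{\rm G}&=\tfrac12\left[\tr(\Sigma_\mu^{-1}\Sigma_\nu)-r-\log\det(\Sigma_\mu^{-1}\Sigma_\nu)\right],\\
G&=\gamma\,\frac{g_\nu}{g_\mu}\big(Q-\langle Q\rangle\big)\,\mathbf 1\{|Q-\langle Q\rangle|\le B\}.
\end{align}
The operator $G$ is a truncated Gaussian ensemble. It depends on the data only through their mean and covariance. Chernoff's bound gives
\begin{equation}\label{tail}
\nu(|s|>B/2)\le Ce^{-cN^{1/5}} .
\end{equation}

\section{The Grand Canonical Ensemble from Many Moments}

\begin{theorem}\label{t1}
Assume (A1) and (A2), and let $M=M_N=o(N)$. Then
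\begin{equation}\label{c1}
\limsup_{N\to\infty}\Delta_M\le\Delta_{\rm G}.
\end{equation}
If in addition $M\ge4$, then
\begin{equation}\label{c2}
\Delta_M\to\Delta_{\rm G}\qquad\text{and}\qquad\|\sigma_M-G\|_1\to0 .
\end{equation}
\end{theorem}

In particular, the moments of orders $5$ to $o(N)$ together lower the entropy by $o(1)$.

\subsection{Coarse graining}

Split $s=(s',s'')\in\mathbb R^k\times\mathbb R^{r-k}$, where $1\le k\le r$ and the last $r-k$ charges are integer valued. A \emph{cell} of side $\delta$ is a set
\[
J=(x'+[0,\delta)^k)\times\{x''\},\qquad x'\in\delta\mathbb Z^k,\quad x''\in\mathbb Z^{r-k}-\langle Q''\rangle .
\]
Its corner is $x=(x',x'')$ and its volume is $|J|=\delta^k$. We always take $\delta\le N^{1/4}$. The \emph{bulk} cells are those that meet the ball $|s|\le B$.

We call $\pi$ \emph{resolved at scale $\delta$} if, for some fixed $\kappa>0$,
\begin{equation}\label{res}
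\log\frac{\pi(J)}{|J|\,g_\pi(x)}=o(1)+O\!\left(\frac{|x|^3}{N^2}\right)
\end{equation}
uniformly over cells with $|x|\le\kappa N$. The parameter that compares the cell size with the resolving power of the moments is
\begin{equation}
\tau=\delta\,\max\{\sqrt{M/N},\,M/N\}.
\end{equation}
We use two lemmas, proved in Appendices \ref{appA} and \ref{appB}.

\begin{lemma}\label{l1}
Assume (A1) and (A2). If $k=r$ and $\delta\to\infty$, then $\nu$ and $\mu$ are resolved at scale $\delta$.
\end{lemma}

\begin{lemma}\label{l2}
Assume (A1) and (A2). If $\nu$ is resolved at scale $\delta$ and $\tau\to0$, then for large $N$ and every $f\in\Pi_M$,
\begin{equation}\label{samp}
\sum_{J\ \mathrm{bulk}}\nu(J)\,\osc_Jf\le C\tau\sum_J\nu(J)\inf_J|f| ,
\end{equation}
where $\osc_Jf=\sup_Jf-\inf_Jf$.
\end{lemma}

\subsection{Exact moment matching}

\begin{proposition}\label{p1}
Assume (A1) and (A2). If $\nu$ and $\mu$ are resolved at scale $\delta$ and $\tau\to0$, then \eqref{c1} holds, and so does \eqref{c2} when $M\ge4$.
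\end{proposition}

\begin{proof}
\emph{A trial law.} On each bulk cell let $\tilde\nu=\frac{\nu(J)}{\mu(J)}\mu$, and elsewhere let $\tilde\nu=\nu$. Then $\tilde\nu(J)=\nu(J)$ for every cell. Since $B^3/N^2\to0$ and $\delta B/N\to0$, equation \eqref{res} gives
\begin{equation}\label{ratio}
\frac{d\tilde\nu}{d\mu}=(1+o(1))\frac{g_\nu}{g_\mu}
\end{equation}
uniformly on the bulk cells, and $\log(g_\nu/g_\mu)$ varies by $o(1)$ over each of them. On the whole spectrum, $\log(d\tilde\nu/d\mu)\le CN$ and $|\log(g_\nu/g_\mu)|\le CN$. With \eqref{tail} we obtain
\begin{equation}\label{trial}
D(\tilde\nu\|\mu)\le\int\log\frac{g_\nu}{g_\mu}\,d\nu+o(1)=\Delta_{\rm G}+o(1).
\end{equation}
The last step holds because the integrand is a quadratic polynomial.

\emph{Correcting the moments.} The laws $\nu$ and $\tilde\nu$ agree off the bulk and give equal mass to each cell. Lemma \ref{l2} therefore implies
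\[
|\nu(f)-\tilde\nu(f)|\le C\tau\,\tilde\nu(|f|),\qquad f\in\Pi_M .
\]
So $\nu-\tilde\nu$ defines a linear functional of norm at most $C\tau$ on the image of $\Pi_M$ in $L^1(\tilde\nu)$. By the Hahn--Banach theorem there is a function $u$ with $|u|\le C\tau$ and $\nu(f)-\tilde\nu(f)=\tilde\nu(uf)$ for all $f\in\Pi_M$. For large $N$, the measure $\nu^*=(1+u)\tilde\nu$ is a probability law that satisfies every constraint in \eqref{primal} exactly.

Since $-y\log y\le1/e$, we have $\int|\log(d\tilde\nu/d\mu)|\,d\tilde\nu\le D(\tilde\nu\|\mu)+1$. Hence
\[
\Delta_M\le D(\nu^*\|\mu)\le D(\tilde\nu\|\mu)+C\tau\,[D(\tilde\nu\|\mu)+2]\le\Delta_{\rm G}+o(1).
\]

\emph{The lower bound.} Let $M\ge4$. Under $\nu_M$, the vector $s/\sqrt N$ has the same fourth moments as under $\nu$, and these are bounded by (A2). Every subsequence thus has a further subsequence converging weakly to a law $\pi_\infty$ with mean zero and covariance $\Sigma_\nu$. Under $\mu$ the same vector converges to $\mathcal N(0,\Sigma_\mu)$. Joint lower semicontinuity of relative entropy gives, along that subsequence,
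\[
\liminf\Delta_M\ge D\big(\pi_\infty\|\mathcal N(0,\Sigma_\mu)\big)=D\big(\pi_\infty\|\mathcal N(0,\Sigma_\nu)\big)+\Delta_{\rm G}\ge\Delta_{\rm G}.
\]
So $\Delta_M\to\Delta_{\rm G}$.

\emph{The state.} The Pythagorean inequality for the minimiser of $D(\cdot\|\mu)$ over a convex set \cite{csiszar75} gives
\[
D(\nu^*\|\nu_M)\le D(\nu^*\|\mu)-\Delta_M\to0 .
\]
By Pinsker's inequality and $|u|\le C\tau$, we get $\|\nu_M-\tilde\nu\|_1\to0$. Equations \eqref{ratio} and \eqref{tail} then give $\|\sigma_M-G\|_1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $k=r$ and $\delta=(N/M)^{1/4}$. Then $\delta\to\infty$ and, for large $N$, $\tau=(M/N)^{1/4}\to0$. Apply Lemma \ref{l1} and Proposition \ref{p1}.
\end{proof}

\subsection{Optimality of the range}

\begin{theorem}\label{t2}
For every $c_0>0$ there is a sequence of systems of independent three-level particles, satisfying (A1) and (A2), for which $\Delta_M\ge cN$ when $M\ge c_0N$ and $N$ is large.
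\end{theorem}

\begin{proof}
Take $N'=\lfloor c_0N/70\rfloor$ particles with levels $0$, $1$ and $1+1/(4N')$. In $\rho$, let the levels be occupied independently with probabilities $(\frac13,\frac16,\frac12)$. The mean energy per particle tends to $2/3$, so $\beta\to0$ and $\gamma_1$ tends to the uniform law. Both variances per particle tend to $2/9$. Thus (A1) and (A2) hold.

If $n_3$ particles occupy the top level, then $e^{2\pi iH}=e^{i\pi n_3/(2N')}$. Since $0\le H\le2N'$ and $M\ge70N'$, the Taylor polynomial of degree $M$ approximates $e^{2\pi iH}$ with error at most
\[
\left(\frac{4\pi eN'}{M+1}\right)^{M+1}\le2^{-M}.
\]
The expectation of $e^{i\pi n_3/(2N')}$ in $\sigma_M$ therefore has the same limit as in $\rho$, namely $e^{i\pi/4}$. As $0\le n_3/N'\le1$, this forces $n_3/N'\to1/2$ in probability under $\sigma_M$. The canonical value tends to $1/3$, and \eqref{marg} with $j=1$, applied to the $N'$ particles, completes the proof.
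\end{proof}

\section{Application to Independent Particles}

\subsection{Hidden charges}

For a fixed spectrum, many more moments can be harmless. Consider $N$ identical subsystems with states $y=1,\dots,d$, energies $\epsilon(y)$ and particle numbers $n(y)\in\mathbb Z^a$, where $a\ge0$. We choose coordinates so that the differences of the $n(y)$ generate $\mathbb Z^a$. The charges are the totals of $(\epsilon,n)$, so $r=a+1$. The data come from $\rho=p^{\otimes N}$, where $p$ is any strictly positive law on the $d$ states.

The differences of the vectors $(\epsilon(y),n(y))$ generate a free abelian group, of rank $a+b$ say. Splitting its projection onto $\mathbb Z^a$ gives
\begin{equation}
\epsilon(y)=\epsilon_0+\lambda\cdot n(y)+\omega\cdot v(y),\qquad v(y)\in\mathbb Z^b .
\end{equation}
Here the entries of $\omega$ are rationally independent, and the differences of the $(v(y),n(y))$ generate $\mathbb Z^{b+a}$. An invertible affine change of $Q$ alters neither $\sigma_M$ nor $\gamma$. For $b\ge1$ we may therefore take $\epsilon=\omega\cdot v$ with $\omega=(1,\alpha)$.

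The exact total energy determines the integer vector $W=\sum_iv(y_i)$. The case $b=1$ is the lattice case, where $W$ is just the energy. We take $b\ge2$, so that $W$ contains hidden charges. Assumptions (A1) and (A2) hold, because $p$ has full support and the vectors $(\epsilon(y),n(y))$ affinely span $\mathbb R^r$.

Let $\|\cdot\|_{\mathbb Z}$ be the distance to the nearest integer point. We call the spectrum \emph{Diophantine} if for every $\xi>0$ there is $c_\xi>0$ such that
\begin{equation}\label{dio}
\|j\alpha\|_{\mathbb Z}\ge c_\xi\,j^{-1/(b-1)-\xi},\qquad
\|\mathbf j\cdot\alpha\|_{\mathbb Z}\ge c_\xi\,|\mathbf j|^{-(b-1)-\xi}
\end{equation}
for all integers $j\ge1$ and all nonzero $\mathbf j\in\mathbb Z^{b-1}$. By the Borel--Cantelli lemma this holds for almost every $\alpha$. By Schmidt's theorem \cite{schmidt} it holds whenever $1,\alpha_1,\dots,\alpha_{b-1}$ are algebraic and rationally independent. For given $n$ and almost every $\epsilon\in\mathbb R^d$ we have $b=d-1-a$, and $\omega$ (before rescaling) is the image of $\epsilon$ under a surjective linear map. So almost every spectrum with $d\ge a+3$ is Diophantine, as is every algebraic spectrum with $b\ge2$.

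Write $\sigma_\infty$ for the MaxEnt state with the whole law of $Q$ prescribed.

\begin{theorem}\label{t3}
Let the spectrum be Diophantine with $b\ge2$, and fix $0<\eta<1$.
\begin{enumerate}
\item[(i)] If $M\le N^{(b+1)/2-\eta}$, then \eqref{c1} holds, and so does \eqref{c2} when $M\ge4$. In particular, any $o(N)$ subsystems are asymptotically grand canonical in relative entropy.
\item[(ii)] If $M\ge N^{(b+1)/2+\eta}$, then $\|\sigma_M-\sigma_\infty\|_1\le e^{-N^c}$ for large $N$. If $p$ and $\gamma_1$ give different means to $v$, then $\Delta_M\ge cN$. If $b=d-1-a$, then $\sigma_\infty=\rho$ and
\[
\Delta_M=N\,D(p\|\gamma_1)+o(1).
\]
\end{enumerate}
\end{theorem}

For a generic spectrum the threshold is thus $N^{(d-a)/2}$. With energy as the only charge it is $N^{d/2}$, far below the number of distinct total energies, which has order $N^{d-1}$.

\subsection{Below the threshold}

The following lemma is proved in Appendix \ref{appA}.

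\begin{lemma}\label{l3}
In the setting of Theorem \ref{t3}, with $k=1$, the laws $\nu$ and $\mu$ are resolved at scale $\delta=N^{-(b-1)/2+\eta/2}$.
\end{lemma}

For this $\delta$ and $M\le N^{(b+1)/2-\eta}$ we have
\[
\tau\le\delta\max\{1,M/N\}\le\max\{\delta,N^{-\eta/2}\}\to0 .
\]
Proposition \ref{p1} and \eqref{marg} prove part (i).

\subsection{Above the threshold}

We now build polynomials that isolate single points of the spectrum. In this subsection the charges are not centred. Fix a small $\xi>0$, and let $\mathcal T$ be the set of joint eigenvalues $(E,\mathbf n)$ with $|W-\langle W\rangle_\rho|\le N^{1/2+\xi}$. Hoeffding's inequality gives $\nu(\mathcal T^c)\le Ce^{-cN^{2\xi}}$.

By \eqref{dio}, distinct energies occurring in $\mathcal T$ differ by at least
\[
h=cN^{-(1/2+\xi)(b-1+\xi)}.
\]
Distinct energies anywhere in the spectrum differ by at least $h_0=cN^{-b}$ and at most $L=CN$. With $m=\lfloor M/8\rfloor$ and the Chebyshev polynomial $T_m$, put
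\begin{equation}
K(t)=\left[\frac{T_m\big(1+(h^2-t^2)/L^2\big)}{T_m\big(1+h^2/L^2\big)}\right]^2 .
\end{equation}
Then $K(0)=1$ and $0\le K\le1$ on $[-L,L]$. We have $|T_m|\le1$ on $[0,1]$ and $T_m(1+t^2)\ge\frac12e^{mt/2}$ for $0\le t\le1$. Hence
\[
K(t)\le4e^{-mh/L}\qquad\text{for }h\le|t|\le L .
\]
For small enough $\xi$ and large $N$,
\[
mh/L\ge cN^{\eta-\xi(b-1/2+\xi)}\ge N^{\eta/2}.
\]

Fix $(E,\mathbf n)\in\mathcal T$. By Lagrange interpolation there is a polynomial $I$ of degree at most $CN$ that equals the indicator of $\mathbf n$ on the possible total particle numbers. Define
\begin{equation}
f(E',\mathbf n')=I(\mathbf n')\,K(E'-E)\left[1-\frac{(E'-E)^2}{h_0^2}\right].
\end{equation}
Its degree is at most $M/2+2+CN\le M$ for large $N$. It equals $1$ at $(E,\mathbf n)$. At every other point of the spectrum it lies in $[-N^C,0]$. At every other point of $\mathcal T$ its modulus is at most $4N^Ce^{-N^{\eta/2}}$. Consequently
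\[
\nu_M(E,\mathbf n)\ge\nu_M(f)=\nu(f)\ge\nu(E,\mathbf n)-N^C\left[\nu(\mathcal T^c)+4e^{-N^{\eta/2}}\right].
\]
The spectrum has at most $N^C$ points. Summing over $\mathcal T$ and adding $\nu(\mathcal T^c)$ gives $\|\nu_M-\nu\|_1\le e^{-N^c}$, which is the first claim of part (ii).

Since $W$ is a function of $Q$, the mean of $v$ in $\sigma_M^{(1)}$ tends to its mean under $p$. The second claim follows from \eqref{marg} with $j=1$.

Finally, if $b=d-1-a$, the $d$ vectors $(v(y),n(y))$ are affinely independent. Then $Q$ determines the occupation number of every state, so $\rho$ is a function of $Q$. This gives $\sigma_\infty=\rho$ and $D(\nu\|\mu)=ND(p\|\gamma_1)$. Also $D(\nu_M\|\mu)-D(\nu\|\mu)\to0$, because the two laws differ by at most $e^{-N^c}$ on polynomially many points, each of $\mu$-mass at least $e^{-CN}$. This completes the proof of Theorem \ref{t3}.

\subsection{A truncated free field}

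Let each subsystem be a free field restricted to $j\ge3$ modes, with occupations bounded by a fixed positive integer. Take energy and particle number as the charges. Suppose that the frequencies are algebraic and that their differences from the first are rationally independent. Then $a=1$, $b=j-1$, and the threshold is $N^{j/2}$.

For example, the Klein--Gordon frequencies $1,\sqrt2,\sqrt5$ (unit mass, momenta $0,1,2$) give the threshold $N^{3/2}$. Below it, the inferred state is locally grand canonical. Above it, the inferred state retains the mean occupation of each mode separately.

\section{Conclusion and Discussion}

The mean value constraints govern the local predictions of MaxEnt even when $o(N)$ orders of moments are imposed exactly. This proves the conclusion of \cite{gr} in the largest range possible under (A1) and (A2), and extends it to interacting quantum systems. For instance, after a quench from a product state with high effective temperature and extensive variances, $o(N)$ powers of a local Hamiltonian give a thermal prediction whether or not the dynamics thermalises. For independent particles with a Diophantine spectrum, the conclusion holds up to the exponent $(b+1)/2$. Beyond that exponent it fails whenever the hidden charges have non-thermal means.

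Some condition on the data is necessary. If $\rho$ has fixed occupation numbers and the level spacings are rationally independent, its energy variance vanishes. Two moments then already force those occupation numbers, thermal or not.

Several questions remain open. We have not described the window $M=N^{(b+1)/2+o(1)}$ or found the threshold for spectra that violate \eqref{dio}. Unbounded charges, and hence untruncated bosonic fields, lie outside our assumptions, as do phase transition points.

\appendix

\section{Local Limit Theorem}\label{appA}

We prove Lemmas \ref{l1} and \ref{l3} together, by exponential tilting and the band-limited smoothing of Stone \cite{stone}. Let $\pi\in\{\nu,\mu\}$.

\subsection{Tilting}

The Hessian $\psi''(0)=V_\pi/N$ is uniformly positive definite and the third derivatives of $\psi$ are bounded. For small $\kappa$ and $|x|\le\kappa N$ there is therefore a real $\theta$ with $\nabla\psi(\theta)=x/N$ and $|\theta|\le C|x|/N$. Taylor expansion gives
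\[
\theta\cdot x-N\psi(\theta)=\tfrac12x^TV_\pi^{-1}x+O(|x|^3/N^2),\qquad
\frac{\det\psi''(\theta)}{\det\psi''(0)}=e^{O(|x|/N)} .
\]
With $d\pi_\theta=e^{\theta\cdot s-N\psi(\theta)}d\pi$ we have
\[
\pi(J)=e^{N\psi(\theta)-\theta\cdot x+O(\delta|x|/N)}\,\pi_\theta(J).
\]
Since $\delta\le N^{1/4}$, we also have $(1+\delta)|x|/N\le2N^{-1/12}(1+|x|^3/N^2)$. So \eqref{res} follows once we show, uniformly in $x$, that
\begin{equation}\label{llt}
\pi_\theta(J)=(1+o(1))\,|J|\,\det\big(2\pi N\psi''(\theta)\big)^{-1/2}.
\end{equation}

\subsection{Smoothing}

There are continuous integrable functions $\chi_-\le\mathbf 1_{[0,1)^k}\le\chi_+$ with compactly supported Fourier transforms and with $\int(\chi_+-\chi_-)$ as small as we wish. For $k=1$ these are Selberg's functions $\chi_\pm^1$ \cite{vaaler}. For general $k$ take
\[
\chi_+=\prod_i\chi^1_+(s_i),\qquad
\chi_-=\chi_+-\sum_i(\chi^1_+-\chi^1_-)(s_i)\prod_{l\ne i}\chi^1_+(s_l).
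\]
Fix one such $\chi$, with $\hat\chi$ supported in $|t'|\le R_\chi$. Writing $\varphi(t)=\int e^{it\cdot(s-x)}d\pi_\theta$, Fourier inversion gives
\begin{equation}\label{fourier}
\int\chi\!\left(\frac{s'-x'}\delta\right)\mathbf 1_{s''=x''}\,d\pi_\theta
=\frac{\delta^k}{(2\pi)^r}\int_{\mathbb R^k\times[-\pi,\pi]^{r-k}}\hat\chi(\delta t')\,\varphi(t)\,dt .
\end{equation}
For a small fixed $t_0$ and $|t|\le t_0$,
\[
\varphi(t)=\exp\left[-\tfrac N2t^T\psi''(\theta)t+O(N|t|^3)\right],\qquad|\varphi(t)|\le e^{-cN|t|^2}.
\]
Rescale $t$ by $\sqrt N$ and use $\delta/\sqrt N\to0$. By dominated convergence, this region contributes
\[
\Big(\int\chi+o(1)\Big)\,|J|\,\det\big(2\pi N\psi''(\theta)\big)^{-1/2}
\]
to \eqref{fourier}, uniformly in $x$. Suppose the integral of $|\varphi|$ over the remaining region, $|t|>t_0$ and $|t'|\le R_\chi/\delta$, is $o(N^{-r/2})$. Then \eqref{llt} follows by letting $N\to\infty$ and afterwards $\int(\chi_+-\chi_-)\to0$.

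In Lemma \ref{l1} the remaining region is empty for large $N$, because $k=r$ and $\delta\to\infty$. This proves that lemma.

\subsection{Diophantine spectra}

In Lemma \ref{l3}, $\pi_\theta$ is the law of a centred and tilted sum of $N$ independent copies of $q=(\epsilon,n)$. The tilted probabilities $p_\theta(y)$ are bounded below, and
\[
|\varphi(t)|^{2/N}=1-\sum_{y,\tilde y}p_\theta(y)p_\theta(\tilde y)\big[1-\cos t\cdot(q(y)-q(\tilde y))\big].
\]
Each basis vector of $\mathbb Z^{b+a}$ is an integer combination of the differences of $(v,n)$. Therefore
\[
|\varphi(t)|\le\exp\left[-cN\left(\|t'\omega/2\pi\|_{\mathbb Z}^2+\|t''/2\pi\|_{\mathbb Z}^2\right)\right].
\]
If $|t''|\ge t_0/2$, this is at most $e^{-cN}$. Otherwise $|t'|\ge t_0/2$. Put $u=|t'|/2\pi$ and let $j$ be the integer nearest to $u$. Since $\omega=(1,\alpha)$,
\[
|u-j|\le\|u\omega\|_{\mathbb Z},\qquad\|j\alpha\|_{\mathbb Z}\le C\|u\omega\|_{\mathbb Z}.
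\]
If $j=0$ we again obtain $e^{-cN}$. If $j\ge1$, then $j\le C/\delta$, and \eqref{dio} gives
\[
N\|u\omega\|_{\mathbb Z}^2\ge cN\delta^{2/(b-1)+2\xi}\ge cN^{\eta/(b-1)-\xi(b-1)} .
\]
For small $\xi$ this is a positive power of $N$. The region has polynomial volume, so its contribution is $o(N^{-r/2})$. This proves Lemma \ref{l3}.

\section{Sampling Inequality}\label{appB}

\subsection{Gaussian inequalities}

Let $f$ be a polynomial of degree at most $M$, and let all norms refer to a standard Gaussian measure. We use two published facts.
\begin{itemize}
\item In one dimension, $\|f'\|_1\le C\sqrt M\|f\|_1$. This is Freud's inequality \cite{freud}; see also \cite[Theorem 1]{ei}.
\item In any dimension, $\|f\|_4\le3^{M/2}\|f\|_2$, by hypercontractivity \cite{janson}.
\end{itemize}
The second fact and $\|f\|_2\le\|f\|_1^{1/3}\|f\|_4^{2/3}$ give $\|f\|_2\le3^M\|f\|_1$. In $\mathbb R^k$, the set $|s|>R\sqrt M$ has measure at most $2^{k/2}e^{-R^2M/4}$. By the Cauchy--Schwarz inequality we may fix $R=R(k)$ such that
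\begin{equation}\label{range}
\|f\,\mathbf 1_{|s|>R\sqrt M}\|_1\le\tfrac12\|f\|_1\qquad\text{for all }M\ge1 .
\end{equation}

\subsection{A comparison weight}

Let $\kappa_1$ be a small constant and put
\[
\ell=\kappa_1\min\{\sqrt N,\,N/\sqrt M\}.
\]
Then $\delta\sqrt M/\ell=\tau/\kappa_1$. Let $P$ be the projection onto the first $k$ coordinates. For small $\kappa_1$ the matrix $V_\nu-\ell^2P$ is positive definite; let $g_0$ be the centred Gaussian density with this covariance. Let $\phi_\ell$ be the centred Gaussian density on $\mathbb R^k$ with covariance $\ell^2$ times the identity. Define
\begin{equation}
w(s',s'')=\int_{|(y',s'')|\le3B}g_0(y',s'')\,\phi_\ell(s'-y')\,dy' .
\end{equation}
Integrals against $w$ use Lebesgue measure in $s'$ and counting measure in $s''$. Let $\mathcal J$ be the set of cells meeting the ball $|s|\le3B+R\ell\sqrt M$. If $R\kappa_1\le\kappa/2$, these cells have $|x|\le\kappa N$ for large $N$. We need three properties of $w$.

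\emph{(a) On bulk cells, $\nu(J)\le Cw(J)$.} Let $Y$ and $Z$ be independent centred Gaussian vectors with covariances $V_\nu-\ell^2P$ and $\ell^2P$. Then
\[
w(s)=g_\nu(s)\,\mathbb P\big(|Y|\le3B\mid Y+Z=s\big).
\]
Given $Y+Z=s$, the vector $Z$ has covariance at most $\ell^2P$ and mean $\ell^2PV_\nu^{-1}s$. This mean has norm at most $|s|/2$ for small $\kappa_1$. On bulk cells $|s|\le1.1B$, and $\ell/B\to0$, so Chebyshev's inequality gives $w\ge g_\nu/2$ there. Now use \eqref{res}.

\emph{(b) On all cells of $\mathcal J$, $w(J)\le C\nu(J)$.} For $|x|\le7B$ this follows from $w\le g_\nu$ and \eqref{res}. For $|x|>7B$, every $s\in J$ has $|s|\ge6B$ and $|s|\ge|x|/2$. In the integral defining $w$ we then have $|s'-y'|\ge|s|/2$. Hence
\[
w(s)\le C\ell^{-k}e^{-|s|^2/(8\ell^2)}\le Ce^{-|s|^2/(16\ell^2)}\le Ce^{-|x|^2/(64\kappa_1^2N)} .
\]
On the other hand, \eqref{res} gives
\[
\nu(J)\ge c|J|N^{-r/2}e^{-C_1|x|^2/N},
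\]
with $C_1$ independent of $\kappa_1$. Choose $\kappa_1$ so that $1/(64\kappa_1^2)\ge C_1+1$. The claim follows because $e^{-|x|^2/N}\le e^{-N^{1/5}}\le N^{-r/2}$ for large $N$.

\emph{(c) On each cell of $\mathcal J$, $w$ vanishes identically or varies by a factor of at most $2$.} Where $w>0$, differentiation under the integral gives $|\nabla_{s'}\log w|\le(|s|+3B)/\ell^2$. The variation of $\log w$ over the cell is therefore at most
\[
\frac{C\delta(B+\ell\sqrt M+\delta)}{\ell^2}\le C\left[\frac{(\delta+\tau)B}{N}+\tau+\tau^2\right]\to0 .
\]

\subsection{Proof of Lemma \ref{l2}}

For $A\subseteq\{1,\dots,k\}$ put $\partial_A=\prod_{i\in A}\partial_i$. For each fixed $s''$, the weight $w$ is a positive mixture of Gaussians of width $\ell$ centred in $|y|\le3B$. Apply Freud's inequality one coordinate at a time, and also \eqref{range}, to each Gaussian. Integrating over the mixture and summing over $s''$ gives
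\begin{equation}\label{mix}
\delta^{|A|}\int|\partial_Af|\,w\le(C\tau)^{|A|}\int|f|\,w,\qquad
\int|f|\,w\le2\sum_{J\in\mathcal J}\int_J|f|\,w .
\end{equation}

On a cell $J$, let $E_i$ denote averaging over the $i$th coordinate. Expand the identity as $\prod_i[E_i+(1-E_i)]$ and use $|(1-E_i)F|\le\delta E_i|\partial_iF|$. This yields
\[
\osc_Jf\le\frac2{|J|}\sum_{A\ne\emptyset}\delta^{|A|}\int_J|\partial_Af| .
\]
Put $\Omega=\sum_{J\in\mathcal J}w(J)\osc_Jf$. Property (c), equation \eqref{mix} and the bound $\sup_J|f|\le\inf_J|f|+\osc_Jf$ give
\[
\Omega\le C\tau\int|f|\,w\le C\tau\Big[\sum_{J\in\mathcal J}w(J)\inf_J|f|+\Omega\Big].
\]
Since $\tau\to0$, the last term can be absorbed into the left side. Every bulk cell belongs to $\mathcal J$, so properties (a) and (b) turn the resulting inequality into \eqref{samp}. \qed

\end{document}
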